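# Paying for Each Mismatch Once: Faster Space-Efficient Text Indexes

Claude

*Autonomous unpublished manuscript*

## Abstract

Fix k ≥ 2 and let L = ⌈log₂ n⌉. Bibbens, Borevitz and McCauley index a text of length n for k-mismatch queries in O(nL^k/σ) words. A pattern of length m with occ occurrences is answered in time Õ(m + σ³L^k + σ²·occ).

In the same space, for L ≤ σ ≤ L^k and constant alphabets, we replace the product σ³L^k by the sum L^k + σ³/L². The linear-space search time therefore drops from L^{4k} to L^{3k−2}, and this bound holds for alphabets of size up to L^{2−2/k}. For arbitrary alphabets we improve the search term by a factor L² and the cost per occurrence by a factor L.

For constant alphabets we also match the query time of errata trees in Õ(nL^{k+1−⌈√k⌉}) words. The best previous space exponent was larger than k−2.

## 1. Introduction

We are given a text T of length n with A distinct letters, and a fixed integer k ≥ 2. A query consists of a pattern q of length m and a radius r ≤ k. It asks for all positions at which q occurs in T with at most r mismatches. Their number is occ.

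Space is measured in words of Θ(log n) bits. Constants may depend on k. The notation Õ hides only powers of log log n.

### Previous results

All query times in the table have an additional term for reading the pattern.

| Source | Alphabet | Space | Query time |
|---|---|---|---|
| Cole, Gottlieb, Lewenstein [CGL04] | any | O(nL^k) | O(L^k log L + occ) |
| Kociumaka, Radoszewski [KR26] | any | O(nL^{k−1}) | O(L^k log L + occ) |
| [KR26] | constant | O(nL^{k−2+ε+2/(k+2−(k mod 2))}) | O(L^k log L + occ) |
| Chan et al. [C+11], 1 ≤ t ≤ k | constant | O(nL^{k−t}) | O(L^{k(t+1)} log L + occ) |
| Bibbens, Borevitz, McCauley [BBM26], 1 ≤ σ ≤ L^k | any | O(nL^k/σ) | Õ(σ³L^k + σ²·occ) |

The last row is the main theorem of [BBM26]. It applies Fiat–Naor function inversion [FN00] to a truncated version of the errata tree of [CGL04]. For σ ≤ L it is subsumed by [KR26], so the range to improve is L ≤ σ ≤ L^k.

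Function inversion has advanced since [BBM26]:

- Kuszmaul and Kuszmaul [KK26] give an optimal tradeoff for query times O(log n/log log n).
- Dinur, Golovnev, Yan and Zhu [DGYZ26] study the reporting of all preimages.
- Naor and Sieradzki [NS26] save a logarithmic factor in the expected time to find one preimage. If this saving carries over to [BBM26], the search term there becomes σ³L^{k−1}.

### New results

**Theorem 1.** For every L ≤ σ ≤ L^k there is an index of O(nL^k/σ) words with query time

$$
O(m)+\tilde O\left(\min\left\{L^k\cdot\frac{\sigma^3}{L^2},\ \ (AL)^k+\frac{\sigma^3}{L^2}\right\}+\frac{\sigma^2}{L}\cdot\mathrm{occ}\right).
$$

Answers are always correct, and the space and query bounds hold in the worst case. The index is built in Õ(nL^{k+1}) expected time.

This improves both the search term and the output term of [BBM26], for every alphabet and throughout the range. The search term is also below σ³L^{k−1} by a factor of at least L. Three cases are worth stating.

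| Alphabet | Space | [BBM26] | Theorem 1 |
|---|---|---|---|
| any | O(n) | L^{4k} + L^{2k}·occ | L^{4k−2} + L^{2k−1}·occ |
| A ≤ L^{2−2/k} | O(n) | L^{4k} + L^{2k}·occ | L^{3k−2} + L^{2k−1}·occ |
| constant | O(nL^{(2k−2)/3}) | L^{2k+2} + L^{(2k+4)/3}·occ | L^k + L^{(2k+1)/3}·occ |

Our second result has constant cost per occurrence.

**Theorem 2.** Let A = O(1), let 1 ≤ t < k be an integer, and fix ε > 0. There is an index of Õ(nL^{k−t}) words with query time

$$
O\left(m+L^k\log L+L^{t^2+\varepsilon}+\mathrm{occ}\right).
$$

Taking t = ⌈√k⌉−1 gives the query time of [CGL04] in Õ(nL^{k+1−⌈√k⌉}) words. This improves the constant-alphabet index of [KR26] for every k ≥ 5.

**Scope.** We do not treat growing k or sublinear space, both of which [BBM26] considers. For very large outputs, indexes with an additive occ term remain preferable to Theorem 1.

For constant alphabets one can also combine the long-pattern index of [KR26] with the short-pattern index of [C+10]. This gives linear space and query time O(m + L^{k²−k+1+ε} + occ). Our exponent 3k−2 is smaller for k ≥ 4, essentially equal for k = 3, and larger for k = 2.

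### Approach

An errata tree pays a factor L per mismatch both in its size and in the number of lookups. We separate these two costs.

We predict each letter of a string from a random subset of the earlier letters. Every suffix of T is mispredicted only O(L) times. If the subset avoids the mismatches, then a pattern and its occurrence receive the same predictions. So each mismatch is a prediction mistake of at least one of them.

Over a small alphabet, the query enumerates corrections of its own mistakes, and the index enumerates corrections of the suffix's mistakes. A table with about nL^d entries then receives only about L^{k−d} lookups. The largest table, which is the most expensive to invert, is consulted Õ(1) times instead of L^k times.

The further factor L² comes from storing each bucket, and each inversion chain, in Õ(1) bits instead of a word.

Several ingredients have earlier sources.

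- Masks that avoid all mismatches are standard in Hamming search; see [Pag16].
- The predictor is in the spirit of label-efficient learning [HP97].
- Deleting items from both the data and the query goes back to [MF82].
- Section 4 combines rainbow tables [Oec03], analysed rigorously in [NS26, DGYZ26], with back pointers for permutations [Hel80, MRRR12]. Spending a few bits at intermediate points of a chain also underlies [KK26, NS26].
- Section 5 uses binary search on hashed prefixes, as in [BBPV09], and representative sets [Mon85].

## 2. Conventions and standard tools

We use the word RAM and assume that a letter fits in a word, that n is large, and that m ≤ n. Write [N] = {1,…,N}. An operation is *fast* if it takes Õ(1) worst-case time. An integer is *short* if it has O(L) bits.

Rename the letters of T as 1,…,A, and replace any other letter of q by A+1. Let # and ⋆ be two further letters. For i ∈ [n], let s_i be T[i..n] padded with # to length n.

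Call i a *match* if s_i[1..m] and q differ in at most r positions. At most k matches run past the end of T, and we discard those. Repeated outputs are removed with a bit array that is cleaned after each query.

We use the following tools. Each has constant query time and linear expected construction time.

1. Static dictionaries on short keys, in linear space [FKS84].
2. A minimal perfect hash function for s short keys, in O(s+L) bits [HT01].
3. Rank and select on bit vectors [Cla96], and level ancestors in trees [BF04], in linear space.
4. Longest common extension (LCE) queries on the padded text, in O(n) words. After O(m) preprocessing of q, they also work between q and the text [CGL04].

By the last tool, substrings carrying O(1) substitutions can be compared in O(1) time.

## 3. A sparse encoding of all suffixes

Fix a ranking of [n] and a set R ⊆ [n], called a *mask*. Positions in R are *masked*. For a string z of length at most n, and 1 ≤ j ≤ |z|+1, put

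$$
C_j(z)=\{i : s_i[p]=z[p]\text{ for all }p\in R\text{ with }p<j\}.
$$

Call z *viable* if C_{|z|+1}(z) is nonempty. Every s_i is viable. For viable z we define:

- the *guide* at j, which is the first-ranked index g in C_j(z);
- the *prediction* at j, which is s_g[j];
- a *mistake*, which is a position j where z[j] differs from the prediction;
- the list φ(z) of the pairs (j, z[j]) over all mistakes j, in increasing order of j.

Two facts will be used throughout.

**(F1)** The prediction at j depends only on the masked letters before j. So changing unmasked letters preserves viability and all predictions.

**(F2)** Two viable strings of length at least ℓ have the same first ℓ letters if and only if their lists φ contain the same pairs at positions at most ℓ.

Fact (F1) is immediate. Fact (F2) follows by induction on ℓ, since equal prefixes give the same next prediction.

**Lemma 3.** In O(nL) expected time we can choose a ranking, partition [n] into k+1 masks, and build a structure of O(n) words, such that the following hold for every mask.

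1. Every s_i has at most w := 24(k+1)L mistakes.
2. Given i and a, we can compute fast the number of mistakes of s_i, and the position and prediction of its a-th mistake.
3. In O(m) time we can test whether q is viable and, if it is, compute its predictions and mistakes.

*Proof.* Choose the ranking uniformly at random. Assign each position independently to a uniformly random mask. Consider one mask R and one string s_i.

*Masked mistakes are few.* The guide changes between j and j+1 exactly when j is a masked mistake.

Fix R. The sets C_j(s_i) are nested and do not depend on the ranking. Order [n] so that each of them is an initial segment. Every guide is then a left-to-right minimum of the ranks in this order.

The number Y of such minima is a sum of independent indicators with means 1, 1/2, …, 1/n. Hence E[2^Y] = ∏_{j≤n}(1+1/j) = n+1, and Pr[Y ≥ 3L] ≤ 2n^{−2}.

*All mistakes are few.* Now fix the ranking instead, and reveal R from left to right. By (F1), whether j is a mistake is known before we reveal whether j ∈ R. So the indicators "the a-th mistake is masked" form an initial part of an infinite sequence of independent trials, each with success probability 1/(k+1).

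The first w trials have 24L expected successes. By the Chernoff bound, they have fewer than 3L successes with probability at most e^{−3L}. If s_i has more than w mistakes, then either this event occurs or Y ≥ 3L. A union bound over all i and all masks gives property 1 with probability 1−O(1/n).

*The guide tree.* For each i take the sublist of φ(s_i) at masked positions, and form the trie of these sublists. Consider a node whose last pair has position j, where j = 0 for the root.

By (F1) and induction, this node determines all masked letters up to j. It therefore determines the set C_{j+1}, which is exactly the set of strings whose paths pass through the node. It also determines a guide g. The string s_g makes no further mistakes once it is its own guide, so this node is the last node on the path of s_g. Distinct nodes thus have distinct guides, and there are at most n nodes.

Store the position and guide of each node, a dictionary of the edges, and a level-ancestor structure.

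To build the tree, insert the s_i in order of rank. Find each successive mistake by one LCE query against the current guide. At a masked mistake, follow the corresponding edge, or create it with guide i. Abort if some string has more than w mistakes. This takes O(nw) expected time.

A pattern is processed in the same way, letter by letter. An edge is missing exactly when the pattern is not viable. This proves property 3.

*Random access.* For each i store its last node, its number of mistakes, and a bit vector recording which of its mistakes are masked. This takes O(1) words.

Given a, table lookups on this vector and one level-ancestor query give the node in force at the a-th mistake. They also give the number b of consecutive unmasked mistakes immediately before it.

Let β = ⌈(k+1) ln w⌉. If b < β, then b+1 LCE queries against the node's guide find the mistake. For the pairs (i,a) with b ≥ β, store the position in a dictionary.

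By the independence shown above, each pair (i,a) with a ≤ w is stored with probability at most (1−1/(k+1))^β ≤ 1/w. So with probability at least 3/4, the dictionaries of all masks have at most 4(k+1)n entries in total. Repeat the construction until this bound and property 1 both hold. ∎

## 4. Inversion with few bits per chain

In this section and the next, N and u are integers with n ≤ N ≤ nL^{O(1)} and 1 ≤ u ≤ L^{O(1)}.

**Lemma 4.** Let f be a fast function from [N] to short integers, with all preimages of size at most u. There is a structure of Õ(N/u) **bits** that lists f^{−1}(y), for every y, in Õ(u³L) worst-case time. It is built in Õ(N) expected time.

*Proof.* Enlarge N to a prime at most 2N, giving each new point a value of its own. A short integer can be viewed as a vector of constant dimension over the field F_N. Random affine forms then give pairwise independent functions from short integers to [N].

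*Tables.* A table uses u independent such functions g_1,…,g_u and has M = ⌈N/(4u²)⌉ chains. Chain a ∈ [M] is defined by

$$
y_0=a,\qquad x_j=g_j(y_{j-1}),\qquad y_j=f(x_j)\qquad(1\le j\le u).
$$

Its *endpoint* is y_u. A chain is *kept* if no other chain of the table has the same endpoint.

We claim that a fixed x ∈ [N] lies on a kept chain with probability at least 1/(16u).

The points x_1,…,x_u of chain a are independent and uniform. They include x with probability at least u/(2N). Condition on these points. This fixes one value of each g_j and leaves the functions independent.

Consider another chain, with points x'_j and values y'_j. As long as y'_{j−1} ≠ y_{j−1}, the point x'_j is uniform given g_1,…,g_{j−1}. It lies in f^{−1}(y_j) ∪ {x} with probability at most (u+1)/N. So this chain merges with chain a, or visits x, with probability at most 2u²/N.

By a union bound, with probability at least 1/2 none of the other M−1 chains does either. In that case, if chain a visits x, it is kept and is the only chain that visits x. These events are disjoint for different a. Their total probability is at least Mu/(4N) ≥ 1/(16u), which proves the claim.

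Take τ = ⌈16u ln(uL)⌉ independent tables. The expected number of points on no kept chain is at most N/(uL). Resample until it is at most twice this. Store these points in a dictionary keyed by their f-values, using O(N/u) bits. The functions g_j take only L^{O(1)} bits.

*From an endpoint to its chain.* Mark the kept chains in a bit vector of length τM = Õ(N/u). Number them 1,…,s using rank and select.

Let E(c) be the pair consisting of the table number and the endpoint of kept chain c. The map E is injective and can be evaluated in Õ(u) time. Store a minimal perfect hash function ψ for its image. Then π = ψ∘E is a permutation of [s].

On each cycle of π longer than L, mark every L-th element and store a pointer from each mark to the preceding mark. This takes O(s/L) words, which is O(s) bits.

To compute π^{−1}(v), walk forward from v until the cycle closes or a mark is found; the mark may be v itself. In the second case, jump to the preceding mark and walk forward to the predecessor of v. This uses O(L) evaluations of π and takes Õ(uL) time.

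*Queries.* Given y, consider each table and each column j ∈ [u]. Assume y_j = y and compute the resulting endpoint. Apply ψ and then π^{−1}, skipping the trial if ψ returns a value outside [s]. Regenerate the chain obtained, and output its point x_j if f(x_j) = y. Finally, consult the dictionary and remove repetitions.

Every preimage on a kept chain is found in the trial for its table and column. All other preimages are in the dictionary, and every output is correct. There are τu = Õ(u²) trials, each of cost Õ(uL).

The construction is dominated by generating the τMu = Õ(N) chain points. ∎

## 5. Prefix reporting without storing the keys

An *implicit family* is a set X ⊆ [N] with the following data.

- Each x ∈ X has a binary *key* K(x) of length at most W = L^{O(1)}. For x ≠ x', the key K(x) is not a prefix of K(x').
- Each x ∈ X has a set of at most k *tags*, which are short integers.
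- Each prefix of a key has a *name*, which is a short integer. Distinct prefixes have distinct names.

We require fast procedures that test whether x ∈ X and compute the tags of x, the length of K(x), any given bit of K(x), and the name of any given prefix of K(x).

A *lookup* consists of a binary string P with |P| ≤ W and a set F of at most k tags. An element *avoids* F if it has no tag in F. The *answers* are the elements that avoid F and whose keys start with P.

A lookup comes with two fast procedures. The first decides whether P is a prefix of a given K(x). The second returns the names of the prefixes of P, and needs to be correct only if P is a prefix of some key.

**Lemma 5.** For an implicit family, each of the following structures can be built in Õ(NL) expected time. Here "out" denotes the number of answers.

(a) A structure of Õ(N/u) bits that performs a lookup in time Õ(u³L + u²L·out). It emits each answer Õ(1) times.

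(b) If there are no tags, a structure of O(N) words that performs a lookup in time Õ(1) + O(out). It emits each answer once.

*Proof.* We first prove (a).

**Groups.** Put Λ = u²(W+1)L. A binary string is *heavy* if more than Λ keys start with it. There are at most (W+1)N/Λ = N/(u²L) heavy strings.

Group the elements by the shortest non-heavy prefix of their keys. Each group has at most Λ elements. Its defining prefix is empty or extends a heavy string by one bit, so there are O(N/(u²L)) groups. We can therefore afford Õ(u) words per group and per heavy string.

Order the groups lexicographically. The keys that start with a given heavy string form an interval of groups.

Store two dictionaries keyed by names. The first maps each heavy string to its length, its interval of groups, and one element in that interval. The second maps each defining prefix to its group. Binary search on the prefix length now finds the group of any element fast.

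**Classes.** For each group G, store a universal hash function η with λ = O(log L) output bits that is injective on the at most kΛ tags of G.

For J ⊆ [λ] with |J| ≤ k², and S ⊆ {0,1}^J, define a *class* of G. It consists of the x ∈ G such that

$$
\{\eta(e)|_J : e\text{ is a tag of }x\}=S.
$$

There are Õ(1) indices (J,S), and membership in a class can be tested fast. The classes have the following property.

> (∗) If x ∈ G avoids F, then x belongs to a class all of whose members avoid F.

To see this, consider each tag e of x and each e' ∈ F that occurs as a tag in G. Put into J a coordinate at which η(e) and η(e') differ. Let S be the set that x determines for this J. Then η(e')|_J ∉ S for each such e', so no member of the class has e' as a tag.

For each class, store u of its members explicitly, or all members if there are fewer. Call them its *sample*.

**Buckets.** Every set Y of at least two elements has a string Z that is a prefix of between |Y|/3 and 2|Y|/3 of its keys. To find Z, start with the empty string. While more than 2|Y|/3 keys start with the current string, append the more frequent next bit.

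Split each class recursively in this way until the parts have size at most u. This gives a binary decision tree of depth O(log L). An internal node v has a string Z_v, and its *yes* child receives the elements whose keys start with Z_v.

Call the leaves *buckets*. A bucket has at least u/3 elements, unless it is the whole class.

We store neither the strings Z_v nor the buckets. Node v stores |Z_v|, an O(log L)-bit hash of the name of Z_v, and child pointers local to the group. The *test* at v checks that a string has length at least |Z_v|, and that the name of its prefix of that length has the stored hash.

We use one hash function per group, chosen so that all tests route all members of all its classes correctly. This imposes Õ(|G|) = L^{O(1)} inequalities. A random universal hash function with O(log L) output bits satisfies them with probability at least 1/2, and we check this during construction. The trees take Õ(N/u) bits in total.

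For each class index (J,S), define a function on [N]. If x belongs to class (J,S) of its group, it is mapped to the identifier of its group and bucket. Every other x gets a value of its own. This function is fast and has preimages of size at most u.

Apply Lemma 4 to these Õ(1) functions. We can now list any bucket in Õ(u³L) time.

**Scans.** To *scan* a subtree, list its buckets one at a time. Test every element and emit those that are answers. Stop after the first bucket that contains a non-answer.

Every listed bucket except the last contributes at least u/3 answers. So a scan that emits o answers costs

$$
\tilde O(u^3L+u^2L\cdot o). \tag{1}
$$

**Deciding whether P is heavy.** Look up the name of P in the first dictionary. If it is present, check the stored length, and check that the key of the stored element starts with P. These checks succeed exactly when P is heavy.

**Case 1: P is not heavy.** Find the group of P by binary search on its prefixes. If P is a prefix of some key, this gives the group that contains all answers. Otherwise the search may fail, in which case we stop, or it may return an arbitrary group. The latter is harmless, because every output is tested and (1) holds in every group.

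In each class of the group, walk down from the root as follows.

- At an internal node v with |Z_v| ≤ |P|, apply the test to P and follow the result.
- At an internal node v with |Z_v| > |P|, scan the yes subtree and move to the other child.
- At a leaf, scan the leaf.

There are Õ(1) scans in total, so (1) gives the time bound.

For correctness, let x be an answer and take the class given by (∗). Suppose that x lies below the current node v.

If |Z_v| ≤ |P|, the test gives the same result on P and on K(x), so the walk follows x. If |Z_v| > |P| and x is not in the yes subtree, the walk again follows x.

In the remaining case, P and Z_v are both prefixes of K(x), so P is a prefix of Z_v. Every element of the yes subtree is then an answer, and its scan emits x. If this case never occurs, the walk reaches the bucket of x and emits x there.

**Case 2: P is heavy.** The answers are the elements that avoid F in a known interval of groups. We first list the groups that contain an answer.

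Every set Y of elements has a *representative* subset of constant size with this property: for every F with |F| ≤ k, if some element of Y avoids F, then some representative avoids F.

To construct it, run the following procedure from F₀ = ∅. Select an element x ∈ Y that avoids F₀, if one exists. If |F₀| < k, recurse on F₀ ∪ {e} for each tag e of x. At most 1+k+…+k^k elements are selected.

To check the property, suppose some element of Y avoids F, and follow the recursion while keeping F₀ ⊆ F. An element is selected at each step. Either it avoids F, or it has a tag in F∖F₀ along which we continue. The latter can happen at most k times.

Build a balanced binary tree over the groups. At each node, store representatives for the union of the groups below it. This takes O(1) words per group. We can now test fast whether a subtree contains an element that avoids F. Hence we list the groups that contain answers in time Õ(L(1+out)).

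In each listed group and each of its classes, emit the answers in the sample. If the sample consists of u answers, also scan the whole class. By (∗), this finds every answer.

A scan is started only after u answers have been found in its class. These answers pay for the first term of (1). So a group with o ≥ 1 answers costs Õ(u²L·o), which gives the time bound.

**Construction.** Two keys can be compared fast, by binary search on names followed by reading one bit. Sort the keys and build their compacted trie in Õ(NL) time. This gives the heavy strings and the groups.

Splitting a sorted set Y takes Õ(|Y|) time using its compacted trie, so all decision trees take Õ(N) time. The representatives take Õ(N) time per level of the balanced tree. The hash functions and the structures of Lemma 4 take Õ(N) expected time. This proves (a).

**Part (b).** Take u = 1 and a single class per group, and omit Lemma 4. Store all elements in an array, ordered by group and then by leaf. Every subtree corresponds to an interval of this array, and so does every heavy string.

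If P is heavy, output its interval. Otherwise, the walk of Case 1 selects O(log L) disjoint subtrees. Each is a single leaf, or its keys share a prefix longer than P. So each contains only answers or no answers. Test one element of each, and output the intervals that pass. ∎

## 6. Proof of Theorem 1

Build the structure of Lemma 3. Everything below is done separately for each of the k+1 masks.

### 6.1 Elements

A *dyadic interval* is a set of integers of the form [a2^j, (a+1)2^j). In this section we use those of length at most w+k+1. Every nonnegative integer lies in O(log L) of them. For c ≤ w+k, the range [0,c] has a canonical partition into O(log L) of them.

For all d, b ≥ 0 with d+b ≤ k, we define a family X_{d,b}. An element x has the following components:

- an index i ∈ [n];
- disjoint sets D and B of unmasked mistakes of s_i, with |D| = d and |B| = b;
- a *header*, described below.

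Let z_x be s_i with the prediction written at each position of D, and with ⋆ written at each position of B. By (F1), z_x is viable. The list φ(z_x) is obtained from φ(s_i) by deleting the pairs at D and changing the letters at B to ⋆.

If d = 0, the header is a fixed constant. If d > 0, let c(x) be the number of pairs of φ(z_x) at positions before max D. The header is then a dyadic interval containing c(x), and there is one element for each such interval.

The tags of x are (j,0) for j ∈ D and (j, s_i[j]) for j ∈ B. Headers and tags serve only to prevent a match from being found many times.

Encode D and B by ordinal numbers in φ(s_i), and the header by the logarithm of its length. Then X_{d,b} is a subset of [N] with N = Õ(nL^{d+b}), and N = n for X_{0,0}. By Lemma 3, we can test membership fast, and we can compute fast the tags, the header and any given pair of φ(z_x).

### 6.2 The query

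Skip the mask if q is not viable or has more than w+k mistakes.

Otherwise enumerate the *variants* of q. A variant consists of disjoint sets Q and B of unmasked mistakes of q, an integer d ≥ 0 with |Q|+|B|+d ≤ r, and a string q'. The string q' equals q outside Q∪B. There are two modes, and either one alone answers the query.

- **Wildcard mode.** The string q' has the prediction at each position of Q, and ⋆ at each position of B.
- **Letter mode.** Here B = ∅. At each j ∈ Q, the string q' has any letter of [A] other than q[j].

For each variant, put

$$
F=\{(j,0):j\in Q\}\cup\{(j,q[j]):j\in B\}.
$$

Retrieve all x ∈ X_{d,|B|} that satisfy the following conditions, and report their indices i.

- **(C1)** z_x[1..m] = q'.
- **(C2)** x avoids F.
- **(C3)** If d > 0, the header of x belongs to the canonical partition of [0, |φ(q')|].

**Lemma 6.** In either mode, every occurrence is reported and every reported index is a match. Each match arises from O(1) combinations of mask, variant and element.

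*Proof. Completeness.* Let i be an occurrence. It has at most k mismatches, so some mask avoids all of them. For this mask q is viable, and by (F1) the strings q and s_i have the same predictions on [m]. Hence q has at most w+k mistakes. Moreover, every mismatch is a mistake of q or of s_i.

Let D be the set of mismatches that are not mistakes of q. At these positions q has the predicted letter and s_i has a mistake.

In wildcard mode, let B be the set of mismatches that are mistakes of both strings, and let Q contain the remaining mismatches outside D. At the positions of Q, the string s_i has the predicted letter.

In letter mode, let Q contain all mismatches outside D, and copy the letters of s_i at these positions into q'.

In both modes (C1) and (C2) hold. If D ≠ ∅, then max D ≤ m, so (F2) gives c(x) ≤ |φ(q')|. Hence one header satisfies (C3).

*Soundness.* Suppose x satisfies (C1)–(C3) for some variant. The strings z_x and q' contain the same number of stars. By (C1), they therefore have the same set B of star positions. By (C2), D and Q are disjoint.

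We claim that the set of mismatches between s_i[1..m] and q is exactly the disjoint union

$$
Q\ \cup\ B\ \cup\ (D\cap[m]). \tag{2}
$$

There are four kinds of position j ≤ m.

- Outside (2), we have s_i[j] = z_x[j] = q'[j] = q[j].
- For j ∈ Q, we have s_i[j] = z_x[j] = q'[j] ≠ q[j].
- For j ∈ D, we have q[j] = q'[j] = z_x[j] ≠ s_i[j].
- For j ∈ B, condition (C2) gives s_i[j] ≠ q[j].

The set (2) has size at most r, so i is a match.

*Multiplicity.* Fix i, the mask and d. There are at most 3^k ways to split the mismatch set as in (2), and each determines the variant.

It remains to determine D∖[m]. Suppose max D > m. By (F2), exactly |φ(q')| pairs of φ(z_x) lie at positions at most m. By (C3), c(x) ≤ |φ(q')|. So no pair of φ(z_x) lies strictly between m and max D.

Hence D∖[m] consists of the first d−|D∩[m]| mistakes of s_i after position m. This determines D, and (C3) then determines the header. ∎

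### 6.3 Retrieval by prefix lookups

**Keys.** For a positive integer j with ℓ binary digits, let code(j) be 1^ℓ0 followed by those digits. This code is prefix-free and preserves order.

Encode a pair (j,α) by a *block*, consisting of code(j) followed by α in binary. Pad α with leading zeros so that all blocks have the same length O(L).

The key K(x) consists of one block holding the header, then the blocks of φ(z_x), and finally the block of (n+1, x). The last block ensures that no key is a prefix of another. Keys have length O(L²).

**Lookups.** For each 0 in code(m), take the part of code(m) before that 0 and append a 1. Let Γ be the set of these O(log(m+1)) strings. The block of (j,α) starts with exactly one string of Γ if j > m, and with none if j ≤ m.

By (F2), condition (C1) says that φ(q') is an initial part of φ(z_x) and that the next block of the key has position greater than m. Therefore x has header I and satisfies (C1) if and only if K(x) starts with

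$$
P=(\text{block of }I)\,(\text{blocks of }\varphi(q'))\,\rho \tag{3}
$$

for some ρ ∈ Γ. This ρ is unique. So each variant is handled by Õ(log(m+1)) lookups (P,F), and their answer sets are disjoint.

We never write P out, since φ(q') is described by O(1) edits to φ(q). To test whether P is a prefix of K(x), check the header, check (C1) with O(1) LCE queries, and inspect the next block. This test is fast and exact.

**Names.** We use polynomial fingerprints in the style of Karp and Rabin [KaR87], with a random base modulo a prime of size Θ(n⁴).

Define the *signature* of the first a pairs of φ(z_x) as

$$
(a,\ j,\ \text{fingerprint of }z_x[1..j]),
$$

where j is the position of the a-th pair, or 0 if a = 0. By (F2), these pairs determine the string z_x[1..j] and are determined by it.

There are nL^{O(1)} such strings, each of length at most n. So with probability 1−o(1), distinct lists of pairs have distinct signatures.

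We certify this during construction. Using hashing, check that equal signatures always have the same last pair and the same signature for the preceding pairs. By induction on a, equal signatures then imply equal lists. The check takes Õ(NL) expected time, and we resample the base if it fails.

A nonempty prefix of a key consists of some whole blocks, followed by a final nonempty piece of at most one block. Its name records:

- its length and its final piece;
- if there are whole blocks before that piece, the header and the signature of the pairs in those blocks.

The empty prefix gets a reserved name. These names are short, and distinct prefixes have distinct names.

Store the prefix fingerprints of the padded text and the powers of the base, in O(n) words. Since z_x has at most k substitutions, its names can be computed fast.

After O(m) preprocessing, the same formula applied to q' gives names for the prefixes of P. They are correct whenever P is a prefix of a key. Thus each X_{d,b} is an implicit family, and our lookups meet the requirements of Section 5.

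### 6.4 Space and time

Store X_{0,0} by Lemma 5(b), in O(n) words. Store each other family by Lemma 5(a).

A family with h = d+b ≥ 1 has N = Õ(nL^h), and our budget is O(nL^{k+1}/σ) bits. We meet the budget by choosing

$$
u=u_h=\tilde O\left(1+\frac{\sigma}{L^{k-h+1}}\right),
$$

with the hidden factor large enough to cancel the hidden factors in the space bound. There are O(1) families, and σ ≤ L^k. So the total space is O(nL^k/σ) words. The expected construction time is Õ(nL^{k+1}).

*Output cost.* Since σ ≥ L, every u_h is Õ(σ/L). By Lemma 6, all lookups together have O(occ+1) answers. These cost Õ((occ+1)σ²/L). The term σ²/L is at most σ³/L².

We now bound the remaining cost, leaving aside the factor log(m+1) for the moment.

*Wildcard mode.* There are O(L^k) variants. Each costs Õ((σ/L)³L) = Õ(σ³/L²).

*Letter mode.* There are O((AL)^a) variants with |Q| = a. Those with d = 0 use Lemma 5(b), and cost Õ((AL)^k) in total.

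Those with d ≥ 1 have a ≤ k−1 and d ≤ k−a, so u_d = Õ(1+σ/L^{a+1}). For a given a, their total cost is

$$
\tilde O\left((AL)^a\,L\left(1+\frac{\sigma^3}{L^{3a+3}}\right)\right)
=\tilde O\left(A^aL^{a+1}+\left(\frac{A}{L^2}\right)^a\frac{\sigma^3}{L^2}\right).
$$

The first term is at most (AL)^k. If A ≤ L², the second term is at most σ³/L². If A > L², it is at most (A/L²)^k·L^{3k} = (AL)^k. So letter mode costs Õ((AL)^k + σ³/L²).

Use the mode with the smaller bound, which is always Õ(L^{4k−2}).

Finally, consider the factor log(m+1). If m ≤ L^{5k}, it is O(log L). Otherwise Õ(L^{4k−2})·log(m+1) = O(m). This proves Theorem 1. ∎

## 7. Proof of Theorem 2

We use two published results.

- **Long patterns [KR26].** For constant k, constant δ > 0 and 2 ≤ γ ≤ n, there is an index of O(n + nL^{k+δ}/γ) words for patterns of length m ≥ (k+1)γ. It answers k-mismatch queries in O(m + L^k log L + occ) time.
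- **Modified patterns.** With O(n) words and O(m) preprocessing of q, we can list the exact occurrences of any string obtained from q by O(1) substitutions. The time is O(log L), plus O(1) per occurrence. This takes O(1) unrooted longest-common-prefix queries [CGL04, C+10] and weighted-ancestor queries [ALLS07] in the suffix tree.

Put δ = ε/(2t), γ = ⌈L^{t+δ}⌉ and μ = (k+1)γ. For m ≥ μ, use the first result, with one copy for each positive radius and the suffix tree for radius 0. This takes O(nL^{k−t}) words. From now on assume m < μ.

**Families.** For each mask and each 1 ≤ d ≤ k−t, take the family X_{d,0} with three changes:

- we require D ⊆ [μ];
- there are no tags;
- the header is a d-tuple of dyadic intervals of length at most μ, whose j-th interval contains the j-th smallest position of D.

Each pair (i,D) has O(log^d μ) = Õ(1) headers. Store these families by Lemma 5(b), with keys and names as in Section 6.3. The space is Õ(nL^{k−t}) words.

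**Variants.** Skip masks as before. Use the variants of letter mode that have d ≤ k−t.

Add *extra* variants with d = k−t. In these, Q may be any set of at most r−d unmasked positions of q, whether or not they are mistakes. Since r−d ≤ t and A = O(1), there are O(μ^t) extra variants. The list φ(q') is still described by O(1) edits to φ(q), which may now include insertions.

For a variant with d = 0, list the exact occurrences of q' by the second result above.

For a variant with d ≥ 1, partition [m]∖Q into O(log L) dyadic intervals. Perform the lookups (3) for every header that is a d-tuple of these intervals. These Õ(1) lookups return, exactly once each, the pairs (i,D) with D ⊆ [m]∖Q and z_x[1..m] = q'.

**Correctness.** As in Lemma 6, the mismatch set of a returned index is exactly the disjoint union Q∪D. That argument did not use that the positions of Q are mistakes. So only matches are returned, each O(1) times.

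Conversely, take an occurrence, together with the mask and the sets Q and D from the completeness proof for letter mode. If |D| ≤ k−t, an ordinary variant finds it. Otherwise, move all but k−t positions of D into Q, copying the letters of s_i at these positions into q'. The result is an extra variant that finds the occurrence.

**Time.** The O(L^k) variants with d = 0 cost O(L^k log L). The other variants cost

$$
\tilde O(L^{k-1}+\mu^t)=\tilde O(L^{k-1}+L^{t^2+\varepsilon/2})=O(L^k+L^{t^2+\varepsilon}).
$$

Reporting costs O(occ+1), and preprocessing the pattern costs O(m). This proves Theorem 2. ∎
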